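\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal induction of sharp well-posedness]{Optimal induction of sharp well-posedness for dispersive equations with higher-order nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dispersive equations on $\R^d$ with an arbitrary real dispersion relation of finite order and a monomial nonlinearity. A folklore principle says that well-posedness down to scaling at one order $k_0$ persists at all higher orders and in all higher dimensions. Correia and Leite obtained this conclusion from an auxiliary multiplier estimate. We determine what holds without it. For a gauge-invariant nonlinearity, sharp well-posedness passes to every order $k>k_0$. For a general monomial it passes to every $k\ge 2k_0-1$, and this range is optimal for each $k_0\ge3$. In particular, the principle is false in general; it can also fail in the dimension. For homogeneous dispersion relations, the subcritical hypothesis at order $k_0$ further implies well-posedness and small data scattering at the critical regularity for all orders above these thresholds.
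\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
This paper deals with the initial-value problem
\begin{equation}\label{eq:main}
\partial_tv+iL(D)v=N[v],\qquad v(0)=v_0\in H^s(\R^d).
\end{equation}
The symbol $L$ is real and measurable, and $|L(\xi)|\lesssim\jap{\xi}^\ell$ for some $\ell>0$. We call $L$ \emph{homogeneous} if $L(\rho\xi)=\rho^\ell L(\xi)$ for all $\rho>0$. It is of \emph{principal type} if, in addition, $\ell>1$, $L\in C^1$ and $\nabla L\ne0$ away from the origin. A nonlinearity of \emph{order} $k$ with \emph{loss} $n\ge0$ is an expression
\[
N[v]=m(D)\big(v^p\,\bar v^{\,k-p}\big),\qquad |m(\xi)|\lesssim|\xi|^n,\quad 0\le p\le k.
\]
It is \emph{elliptic} if $|m(\xi)|\sim|\xi|^n$, and \emph{gauge invariant} if $2p=k+1$. Scaling singles out the exponent
\[
s_c(k,d)=\frac d2-\frac{\ell-n}{k-1}.
\]

For the nonlinear Schr\"odinger, generalized Korteweg--de Vries and generalized Zakharov--Kuznetsov equations, the local theory reaches $s_c$ once $k$ is large enough \cite{CW,Gr,KPV}. Correia and Leite \cite{CL} recorded the general expectation behind these results:
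\begin{equation}\label{eq:folk}
\begin{gathered}
\textit{well-posedness for all $s>s_c$ at order $k_0$ and in dimension $d_0$}\\
\textit{implies the same property for all $k\ge k_0$ and $d\ge d_0$.}
\end{gathered}
\end{equation}
As in \cite{COS}, well-posedness is understood here in the semilinear sense, which includes a smooth flow map.

The main results of \cite{CL} reach the conclusion of \eqref{eq:folk} from a stronger hypothesis. The induction in $d$ assumes a frequency-restricted estimate, which is a Schur test over sublevel sets of the resonance function. The induction in $k$ assumes a \emph{flexible} frequency-restricted estimate, in which that test must survive deformations of the convolution hyperplane. Under these assumptions, Correia and Leite also obtain the nonlinear smoothing conjectured by Correia, Oliveira and Silva \cite{COS}: the Duhamel term gains
\begin{equation}\label{eq:cos}
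\epsilon<\min\{(k-1)(s-s_c),\ \ell-n-1\}
\end{equation}
derivatives. Since frequency-restricted estimates are only sufficient conditions for well-posedness, this leaves \eqref{eq:folk} itself open.

Our purpose is to decide \eqref{eq:folk} starting from the local theory at order $k_0$ alone. The induction in $k$ holds for every $L$ when the initial nonlinearity is elliptic and gauge invariant. Without gauge invariance it holds for $k\ge2k_0-1$, and it can fail at each intermediate order. When $L$ is homogeneous, the induction also reaches the endpoint $s=s_c$.

\subsection{Applications and counterexamples}
We start with three concrete statements. The first concerns equations without derivative loss. It requires no smoothness, curvature or transversality of the symbol.

\begin{thm}\label{thm:nls}
Let $L$ be homogeneous, $n=0$, and $k_0\ge3$ odd. Suppose that, for every $s>s_c(k_0,d)$, the flow of
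\[
i\partial_tv-L(D)v=\pm|v|^{k_0-1}v
\]
is of class $C^{k_0}$ from a neighbourhood of $0$ in $H^s$ to $C([0,T];H^s)$, for some $T>0$. Then, for all $k>k_0$ and $0\le p\le k$, the equation
\[
i\partial_tv-L(D)v=\pm v^p\bar v^{\,k-p}
\]
is locally well-posed in $H^s$ for $s>s_c(k,d)$, and in $\dot H^{s_c(k,d)}$. Small data in the latter space give global solutions which scatter.
\end{thm}

For the family $v^k$, the induction in $k$ may fail.

\begin{thm}\label{thm:cexk}
Let $3\le k_0<k\le2k_0-2$, let $n$ be an integer with $4n>k_0-1$, and set $\ell=3n$. There exists $L\in C^2(\R)$, with $L(2\xi)=2^\ell L(\xi)$ and $L'(\xi)\sim|\xi|^{\ell-1}$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $N[v]=\partial_x^n(v^{k_0})$, the problem \eqref{eq:main} is locally well-posed in $H^s(\R)$, with an analytic flow, for all $s>s_c(k_0,1)$;
\item for $N[v]=\partial_x^n(v^{k})$, there is no flow of class $C^k$ at the origin of $H^s(\R)$ if
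\[
s<s_c(k,1)+\ell\Big(\frac1{k-1}-\frac1{2k_0-2}\Big).
\]
\end{enumerate}
When $k_0=3$, the symbol $L$ is homogeneous.
\end{thm}

For instance, let $L(\xi)=\xi^3$ for $\xi\ge0$ and $L(\xi)=4\xi^3$ for $\xi<0$. The equation with $\partial_x(v^3)$ is well-posed for $s>-1/2=s_c(3,1)$. The one with $\partial_x(v^4)$ requires $s\ge1/12$, although $s_c(4,1)=-1/6$.

The induction in $d$ may fail as well. As in \cite{CL}, we compare different dimensions through symbols of the form
\begin{equation}\label{eq:sum}
L(\xi)=\sum_{j=1}^dL_0(\xi^j),\qquad \xi=(\xi^1,\dots,\xi^d).
\end{equation}

\begin{thm}\label{thm:cexd}
Let $L_0(\xi)=\xi^9$ for $\xi\ge0$, $L_0(\xi)=2^8\xi^9$ for $\xi<0$, and $N[v]=|D|^3(v^3)$. For $d=1$, the problem \eqref{eq:main} is locally well-posed, with an analytic flow, for all $s>s_c(3,1)=-5/2$. For $d=2$, where $s_c(3,2)=-2$, there is no flow of class $C^3$ at the origin if $s<-23/12$.
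\end{thm}

\subsection{The abstract induction results}
Let $S(t)=e^{-itL(D)}$, and let $X^{s,b}$ be the Bourgain space \cite{B93}, with norm
\[
\|v\|_{X^{s,b}}=\|\jap{\xi}^s\jap{\tau+L(\xi)}^b\tilde v\|_{L^2},
\]
where $\tilde v$ is the space-time Fourier transform. Write $N[v_1,\dots,v_k]=m(D)(v_1\cdots v_p\bar v_{p+1}\cdots\bar v_k)$. The estimate
\begin{equation}\label{eq:multi}
\|N[v_1,\dots,v_k]\|_{X^{s+\epsilon,b'}}\lesssim\prod_{j=1}^k\|v_j\|_{X^{s,b}}\qquad\text{for some }b>\tfrac12,\ \ b-1<b'\le0,
\end{equation}
gives local well-posedness in $H^s$, an analytic flow, and nonlinear smoothing of order $\epsilon\ge0$ (see \cite{COS,TaoBook}). We say that $N$ is \emph{sharp} if \eqref{eq:multi} holds with $\epsilon=0$ for every $s>s_c(k,d)$. This is the form in which well-posedness is proved in \cite{CL}, and also in Theorems \ref{thm:cexk} and \ref{thm:cexd}.

A weaker property is the boundedness of the first Picard iterate: for some $T>0$,
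\begin{equation}\label{eq:picard}
\sup_{0\le t\le T}\|\Pi[f](t)\|_{H^{s+\epsilon}}\lesssim\|f\|_{H^s}^k,\qquad \Pi[f](t)=\int_0^tS(t-t')N[S(t')f]\,dt'.
\end{equation}
It follows from \eqref{eq:multi}. For $\epsilon=0$ it also holds whenever the flow is $C^k$ at the origin, as one sees by differentiating $k$ times \cite{B97}.

Finally, we call $\nu\ge0$ \emph{admissible} if there is $\delta\in(0,1]$ such that
\begin{equation}\label{eq:adm}
\big|\{\xi:\ |\xi-\xi_0|\le1,\ |L(\xi)-\alpha|\le M\}\big|\lesssim\jap{\xi_0}^{-\nu}M^{1-\delta},\qquad \xi_0\in\R^d,\ \alpha\in\R,\ M\ge1.
\end{equation}
The value $\nu=0$ is always admissible. Taking $\alpha=0$ and $M=C\jap{\xi_0}^\ell$ shows that an admissible $\nu$ is smaller than $\ell$. For symbols of principal type, admissibility means $\nu<\ell-1$ (Lemma \ref{lem:upgrade}).

\begin{thm}[Induction in $k$]\label{thm:k}
Suppose that some elliptic nonlinearity $N_0$ of order $k_0\ge3$, with loss $n$ and $p\ge1$, is sharp. Set
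\[
k_1=\begin{cases}k_0&\text{if $N_0$ is gauge invariant, or if $L$ and $k_0$ are both odd,}\\ 2k_0-1&\text{otherwise.}\end{cases}
\]
Let $N$ be any nonlinearity with loss $n$ whose order satisfies $k\ge k_1$ and $k>k_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ is sharp.
\item Suppose that $L$ is of principal type, or that $L$ is homogeneous and $k\ge k_1+2$. Then \eqref{eq:multi} holds whenever $0\le\epsilon<(k-1)(s-s_c(k,d))$ and $n+\epsilon$ is admissible.
\item Suppose that $L$ is homogeneous and $k>k_1$. Then \eqref{eq:main} is locally well-posed in $\dot H^{s_c(k,d)}$, and small data in this space give global solutions which scatter.
\end{enumerate}
If $N_0$ is gauge invariant, its sharpness may be replaced by the weaker assumption that $n$ is admissible and that \eqref{eq:picard} holds for $N_0$ with $\epsilon=0$ and all $s>s_c(k_0,d)$.
\end{thm}

Theorem \ref{thm:nls} is the case $n=0$ of the last sentence. By Theorem \ref{thm:cexk}, no order between $k_0$ and $2k_0-1$ can be added to (i).

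\begin{thm}[Induction in $d$]\label{thm:d}
Let $L$ have the form \eqref{eq:sum}, and suppose that the hypothesis of Theorem \ref{thm:k} holds in dimension $d_0$. Let $d>d_0$, and let $N$ have loss $n$ and order $k\ge k_1$, the case $k=k_1=k_0$ included. If $L_0$ is homogeneous, then \textup{(i)--(iii)} hold in dimension $d$. For a general $L_0$, \textup{(i)} holds provided that $s_c(k,d_0)\ge0$.
\end{thm}

Higher orders also improve the local theory when scaling is not reached. In the gauge-invariant case, the gain $(k-1)(d/2-s)$ over the Sobolev embedding passes to higher orders.

\begin{thm}[Induction above scaling]\label{thm:mono}
Let $N_0$ be elliptic and gauge invariant, of order $k_0\ge3$ and with loss $n$. Suppose that it satisfies \eqref{eq:picard} with exponents $s_0$ and $\epsilon$, and that $\nu=n+\epsilon$ is admissible. Then every nonlinearity of order $k\ge k_0$ with loss $n$ satisfies \eqref{eq:multi}, with the same $\epsilon$, whenever
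\[
(k-1)\Big(\frac d2-s\Big)<(k_0-1)\Big(\frac d2-s_0\Big)\qquad\text{and}\qquad s>-\frac\nu2 .
\]
If $k>k_0$, the second condition can be relaxed to $s>-\nu-d/2$.
\end{thm}

\begin{nb}
With zero deformation, the flexible estimate of \cite{CL} implies sharpness at order $k_0$, by \cite[Lemma 2]{COS}. Thus, for elliptic nonlinearities, our hypothesis is weaker than that of \cite[Theorem 1.11]{CL}. That theorem also covers $k_0<k<k_1$, where Theorem \ref{thm:cexk} shows that an extra assumption is needed. For symbols of principal type, the range in (ii) is \eqref{eq:cos}. For degenerate symbols, admissibility replaces the bound $\ell-n-1$. In both cases (ii) is the exact range of \eqref{eq:multi} for elliptic $N$ with $p\ge1$, by Lemmas \ref{lem:kato} and \ref{lem:focus}.
\end{nb}

\begin{nb}
We do not treat initial nonlinearities which are quadratic, non-elliptic, or of the form $m(D)(\bar v^{\,k_0})$. The last two types are allowed in the conclusions. The symbols in our counterexamples are neither odd nor polynomial, and for $k_0\ge4$ they are invariant only under dyadic scaling. We do not claim that $2k_0-1$ is optimal in smaller classes of symbols.
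\end{nb}

The proofs pass through one positive estimate for free waves, \eqref{eq:W} below, which is monotone in the order. The relation between the local theory and such an estimate goes back to Burq, G\'erard and Tzvetkov \cite[Section 2]{BGT}, for the cubic Schr\"odinger equation on surfaces. Lemma \ref{lem:gauge} and Proposition \ref{prop:suff} follow their scheme. To reach $s_c$, we use a weighted form of the $\varepsilon$-removal argument of Bourgain \cite{B93} (see also \cite{KV,Tao99}) and the spaces of functions of bounded variation of \cite{HHK,KT}.

Section \ref{sec:ind} proves the subcritical parts of the abstract theorems, and Section \ref{sec:crit} treats the critical regularity. The counterexamples occupy Sections \ref{sec:cexk} and \ref{sec:cexd}.

\section{Proof of the induction results}\label{sec:ind}

In this section $\lambda,\mu\ge1$ are dyadic. The projection $P_\lambda$ restricts frequencies to $\lambda\le|\xi|<2\lambda$ if $\lambda\ge2$, and to $|\xi|<2$ if $\lambda=1$. We write $u_\lambda$ and $w_\lambda$ for arbitrary free waves $S(t)P_\lambda f$ with $\|f\|_{L^2}\le1$, and $\iint$ for the integral over $[0,1]\times\R^d$. We fix a real Schwartz function $\psi(t)$ such that $\psi\ge1$ on $[0,1]$ and $\hat\psi$ is supported in $[-1,1]$.

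For $a\ge2$, we say that $W(a,\nu,\gamma)$ holds if
\begin{equation}\label{eq:W}
\iint|w_\lambda|^2|u_\mu|^a\lesssim\lambda^{-\nu}\mu^{ad/2-\gamma}\qquad\text{for all }\mu\le\lambda.
\end{equation}
We say that $W^\sharp(a,\nu)$ holds if \eqref{eq:W} is true for every $\gamma<\ell-\nu$. By Bernstein's inequality $|u_\mu|\lesssim\mu^{d/2}$,
\begin{equation}\label{eq:mon}
W(a,\nu,\gamma)\ \Longrightarrow\ W(a',\nu-\theta,\gamma+\theta)\qquad(a'\ge a,\ \theta\ge0).
\end{equation}
Hence $W^\sharp(a,\nu)$ persists when $a$ increases or $\nu$ decreases. On the diagonal, \eqref{eq:W} is the Strichartz estimate
\begin{equation}\label{eq:stri}
\iint|u_\lambda|^{a+2}\lesssim\lambda^{ad/2-\nu-\gamma}.
\end{equation}
Conversely, \eqref{eq:stri} and H\"older's inequality give the bound in \eqref{eq:W} for all $\mu\sim\lambda$.

We use two standard facts. The first is \emph{transference}. For $b>1/2$, any $v\in X^{0,b}$ can be written as $\int e^{it\tau}S(t)f_\tau\,d\tau$ with $\int\|f_\tau\|_{L^2}d\tau\lesssim\|v\|_{X^{0,b}}$. By Minkowski's inequality, bounds such as \eqref{eq:W} therefore extend to $X^{0,b}$.

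The second is the Plancherel--P\'olya inequality. If $F$ has spectrum in $\{|\tau|\lesssim\mu^\ell,\ |\xi|\lesssim\mu\}$, and the boxes $Q$ of size $\mu^{-\ell}\times\mu^{-1}\times\dots\times\mu^{-1}$ tile $\R^{1+d}$, then
\begin{equation}\label{eq:PP}
\sum_Q\sup_Q|F|^q\lesssim\mu^{\ell+d}\|F\|_{L^q}^q,\qquad 1\le q<\infty.
\end{equation}
Taking $F=\psi u_\mu$, and letting $B$ run over the unit lattice cubes of $\R^d$, we get
\begin{equation}\label{eq:max}
\sum_B\sup_{[0,1]\times B}|u_\mu|^2\lesssim\mu^{\ell+d}.
\end{equation}

\subsection{Consequences of the local theory}
Admissibility is a form of local smoothing (compare \cite{CS}), and it is forced by the multilinear estimate.

\begin{lem}\label{lem:kato}
If $\nu$ is admissible, there is $\beta_0\in(0,1/2)$ such that, for all unit cubes $B$ and intervals $I$ with $|I|\le1$,
\begin{equation}\label{eq:kato}
\|P_\lambda v\|_{L^2(\R\times B)}\lesssim\lambda^{-\nu/2}\|v\|_{X^{0,\beta_0}},\qquad \int_I\int_B|w_\lambda|^2\lesssim\lambda^{-\nu}|I|^{1-2\beta_0}.
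\end{equation}
If an elliptic nonlinearity with $p\ge1$ satisfies \eqref{eq:multi}, then $n+\epsilon$ is admissible.
\end{lem}

\begin{proof}
If $\hat g$ is supported in $E$, then
\[
\|g\|_{L^2(B)}^2\lesssim\sup_{\xi_0}\big|E\cap\{|\xi-\xi_0|\le1\}\big|\ \|g\|_{L^2}^2.
\]
To see this, multiply $g$ by a Schwartz function which has spectrum in the unit ball and is bounded below on $B$, and apply Cauchy--Schwarz to the convolution. Use this for each fixed $\tau$ on the part of $P_\lambda v$ where $\jap{\tau+L(\xi)}\sim M$. The resulting constant is $\lambda^{-\nu/2}M^{(1-\delta)/2}$. Summing over dyadic $M$ gives the first bound for $(1-\delta)/2<\beta_0<1/2$. The second follows by taking $v=\one_Iw_\lambda$.

For the last claim, let $E$ be the set in \eqref{eq:adm}; we may assume $|\xi_0|\ge2$. Let $\tilde v_1$ be the indicator of $\{\xi\in E,\ |\tau+L(\xi)|\le1\}$. For $j\ge2$, let $\tilde v_j$ be the indicator of the centred ball of radius $10$ in $\R^{1+d}$, so that $v_j$ is real. The Fourier transform of $v_1\cdots v_k$ has integral $\gtrsim|E|^2$ over $\{\xi\in E,\ |\tau+\alpha|\le3M\}$. On this set $\jap{\tau+L(\xi)}\lesssim M$. By Cauchy--Schwarz and \eqref{eq:multi},
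\[
|E|^2\lesssim(M|E|)^{1/2}M^{-b'}\jap{\xi_0}^{-n-\epsilon}|E|^{1/2}.
\]
This is \eqref{eq:adm}, because $b'>-1/2$.
\end{proof}

\begin{lem}\label{lem:focus}
Let $N$ be elliptic, of order $k\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{eq:multi} holds, then $\epsilon+\ell(b-\frac12)<(k-1)(s-s_c)$.
\item If \eqref{eq:picard} holds with $\epsilon=0$ for all $s>s_c$, then $s_c\ge-n-d/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $v_j=\psi S(t)f_j$, where $\hat f_j$ is the indicator of a ball of radius $\lambda$, centred at $4k\lambda e_1$ for $j=1$ and at $2\lambda e_1$ otherwise. The product has spectrum in $\{|\xi|\sim\lambda,\ |\tau|\lesssim\lambda^\ell\}$. Moreover, $|v_j|\gtrsim\lambda^d$ for $0\le t\le c\lambda^{-\ell}$ and $|x|\le c\lambda^{-1}$. Hence
\[
\lambda^{s+\epsilon+n+\ell b'}\lambda^{kd-(d+\ell)/2}\lesssim\lambda^{k(s+d/2)}.
\]
This means that $\epsilon+\ell(b'+\frac12)\le(k-1)(s-s_c)$. Now use $b'>b-1$.

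(b) Take $\hat f=\one_{\lambda\le|\xi|\le4\lambda}$ and $t=c\lambda^{-\ell}$. All the phases in $\Pi[f](t)$ are then close to zero, so $|\widehat{\Pi[f]}(t,\xi)|\gtrsim\lambda^{(k-1)d-\ell}$ for $1\le|\xi|\le2$. Thus $(k-1)d-\ell\le k(s+d/2)$. Letting $s\downarrow s_c$ gives the claim.
\end{proof}

\begin{lem}\label{lem:gauge}
If an elliptic gauge-invariant nonlinearity of order $k\ge3$ satisfies \eqref{eq:picard}, then $W\big(k-1,\ n+\epsilon,\ (k-1)(d/2-s)\big)$ holds.
\end{lem}

\begin{proof}
The case $\lambda=1$ is trivial, so let $\lambda\ge2$ and write $k=2r+1$. The map $\theta\mapsto\Pi[g+\theta f](T)$ is a polynomial in $\theta\in\R$. By \eqref{eq:picard} and homogeneity, its linear coefficient is $O(\|g\|_{H^s}^{2r}\|f\|_{H^s})$ in $H^{s+\epsilon}$. With $u=u_\mu$ and $w=w_\lambda$, this reads
\[
\Big\|\int_0^TS(T-t)m(D)\big((r+1)|u|^{2r}w+r|u|^{2r-2}u^2\bar w\big)\,dt\Big\|_{H^{s+\epsilon}}\lesssim\lambda^s\mu^{2rs}.
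\]
Pair with $\bar m(D)^{-1}w(T)$ and take real parts. Since $(r+1)-r=1$, we obtain
\[
\int_0^T\!\!\int|u|^{2r}|w|^2\lesssim\lambda^{-n-\epsilon}\mu^{2rs}.
\]
Finitely many time translates of $[0,T]$ cover $[0,1]$.
\end{proof}

Without gauge invariance the Picard iterate has no sign. We recover positivity by inserting a product of free waves as one of the inputs in \eqref{eq:multi}. The product is chosen so that its modulation is controlled by the lower frequency.

\begin{prop}\label{prop:double}
If an elliptic nonlinearity of order $k\ge3$ with $p\ge1$ is sharp, then $W^\sharp(2k-2,n)$ holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kato}, $n$ is admissible. The case $\mu=1$ of \eqref{eq:W} then follows from \eqref{eq:max} and \eqref{eq:kato}. Let $\mu\ge2$, $u=\psi u_\mu$ and $w=\psi w_\lambda$. It suffices to estimate $\|wu^{k-1}\|_{L^2(\R^{1+d})}^2$.

\smallskip
\emph{Step 1. Localization.} Fix a small $c=c(k,d)>0$. By the triangle inequality in $L^{2k-2}(|w|^2dx\,dt)$, we may assume that the spatial spectrum of $u$ lies in a cube of side $c\mu$. Decompose the datum of $w$ along the sets
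\[
K\cap\{j\mu^\ell\le L<(j+1)\mu^\ell\},
\]
where $j\in\Z$ and the cubes $K$ of side $c\mu$ tile $\R^d$. The spectrum of $u^{k-1}$ lies in $\{|\tau|\lesssim\mu^\ell,\ |\xi|\lesssim\mu\}$. Hence the corresponding pieces of $wu^{k-1}$ have boundedly overlapping space-time spectra. By orthogonality, we may assume that $w$ consists of one piece. Then $|w|^2$ has spectrum in $\{|\tau|\lesssim\mu^\ell,\ |\xi|\le\sqrt d\,c\mu\}$, and so does $|u|^2$.

\smallskip
\emph{Step 2. The test function.} Choose $j\in\{2,\dots,k\}$ so that, among the $k-2$ inputs other than $1$ and $j$, the numbers $p'$ of unconjugated inputs and $q'$ of conjugated inputs are different. If the inputs $2,\dots,k$ are all of one type, any $j$ works, since $k\ge3$. Otherwise the two possible values of $p'-q'$ differ by $2$, so one of them is nonzero. Set
\[
G=|w|^2u^{p'}\bar u^{q'}.
\]
For small $c$, the spectrum of $G$ lies in $\{|\xi|\sim\mu,\ |\tau|\lesssim\mu^\ell\}$. Therefore both $G$ and $\bar G$ have $X^{s,b}$ norm $\lesssim\mu^{s+\ell b}\|G\|_{L^2}$.

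Let $s>s_c$ and $\eta=(k-1)(s-s_c)$. In \eqref{eq:multi}, take $v_1=w$, take $v_j\in\{G,\bar G\}$ so that it contributes the factor $\bar G$, and let all other inputs equal $u$. Pairing with $\bar m(D)^{-1}w$ gives
\[
\|G\|_{L^2}^2\lesssim\lambda^{-n}\mu^{(k-1)s+\ell b}\|G\|_{L^2}.
\]
By Lemma \ref{lem:focus}(a), $\ell b<\ell/2+\eta$. Consequently,
\[
\big\||w|^2|u|^{k-2}\big\|_{L^2}\lesssim(\mu/\lambda)^n\mu^{((k-1)d-\ell)/2+2\eta}.
\]
The same argument applies with $w=u$ and $\lambda=\mu$. By Cauchy--Schwarz,
\[
\int|w|^2|u|^{2k-2}\le\big\||w|^2|u|^{k-2}\big\|_{L^2}\big\||u|^k\big\|_{L^2}\lesssim(\mu/\lambda)^n\mu^{(k-1)d-\ell+4\eta}.
\]
Since $\eta>0$ is arbitrary, this is $W^\sharp(2k-2,n)$.
\end{proof}

\subsection{Improving the estimate for free waves}

\begin{lem}\label{lem:upgrade}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $L$ be of principal type. Then $\nu\ge0$ is admissible if and only if $\nu<\ell-1$. Moreover,
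\begin{equation}\label{eq:bil}
\|w_\lambda u_\mu\|_{L^2(\R^{1+d})}^2\lesssim\lambda^{1-\ell}\mu^{d-1}\qquad(\mu\ll\lambda),
\end{equation}
and $W^\sharp(a,n)$ implies $W^\sharp(a,\ell-1)$.
\item Let $L$ be homogeneous. Then $W^\sharp(a,n)$ implies $W^\sharp(a+2,\nu)$ for every admissible $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By homogeneity and uniform continuity, there is $c>0$ such that on each ball $|\xi-\xi_0|\le c|\xi_0|$ some fixed directional derivative of $L$ is $\sim|\xi_0|^{\ell-1}$. For large $|\xi_0|$, the supremum over $\alpha$ of the left side of \eqref{eq:adm} is therefore $\sim\min\{1,M|\xi_0|^{1-\ell}\}$. This proves the first claim.

Estimate \eqref{eq:bil} is the usual transversality bound \cite{B98}. Indeed, Plancherel and Cauchy--Schwarz bound its left side by
\[
\sup_{\tau,\ |\xi|\sim\lambda}\int_{|\zeta|\le2\mu}\delta\big(\tau+L(\xi-\zeta)+L(\zeta)\big)\,d\zeta,
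\]
and the argument of $\delta$ has a directional derivative $\sim\lambda^{\ell-1}$ throughout the ball. Together with Bernstein's inequality, \eqref{eq:bil} gives $W(a,\ell-1,1)$ for $\mu\ll\lambda$. For $\mu\sim\lambda$, only the sum $\nu+\gamma$ matters in \eqref{eq:W}, and we use the hypothesis.

(b) Let $Q$ be the boxes in \eqref{eq:PP}. Rescaling \eqref{eq:kato} gives $\int_Q|w_\lambda|^2\lesssim\mu^{-\ell}(\mu/\lambda)^\nu$. By \eqref{eq:PP}, \eqref{eq:stri} and the decay of $\psi$, we have $\sum_Q\sup_Q|\psi u_\mu|^{a+2}\lesssim\mu^{(a+2)d/2+\eta}$ for every $\eta>0$. Multiplying the two bounds gives the result.
\end{proof}

\begin{lem}\label{lem:lift}
Let $L$ have the form \eqref{eq:sum}, and let $d>d_0$. If $\nu$ is admissible in dimension $d_0$, it is admissible in dimension $d$. If $W(a,\nu,\gamma)$ holds in dimension $d_0$ and $\gamma<ad_0/2$, it holds in dimension $d$.
\end{lem}

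\begin{proof}
For the first claim, integrate first in the $d_0$ coordinates in which $\xi_0$ is largest.

For the second, we may assume that $\lambda$ is large. Write $\xi=(\xi',\zeta)$ and $x=(x',z)$ in $\R^{d_0}\times\R^{d-d_0}$. After a finite decomposition and a permutation of coordinates, the spectrum of $w=w_\lambda$ has $\xi'$ in one dyadic shell of size $\sim\lambda$. Split $u_\mu=\sum_{\mu'\le\mu}u^{\mu'}$ according to the dyadic size $\mu'\ge1$ of $\xi'$.

Let $w_\zeta$ and $u^{\mu'}_\zeta$ be the Fourier transforms in $z$. Up to unimodular functions of $t$, they are free waves on $\R^{d_0}$. We have $\int|w|^2dz\sim\int|w_\zeta|^2d\zeta$ and $|u^{\mu'}|\lesssim\int_{|\zeta|\le2\mu}|u^{\mu'}_\zeta|\,d\zeta$. Minkowski's inequality, the hypothesis, and Cauchy--Schwarz in $\zeta$ give
\[
\Big(\iint|w|^2|u^{\mu'}|^a\Big)^{1/a}\lesssim\lambda^{-\nu/a}(\mu')^{d_0/2-\gamma/a}\mu^{(d-d_0)/2}.
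\]
The exponent of $\mu'$ is positive, so we may sum over $\mu'\le\mu$.
\end{proof}

\subsection{Return to the multilinear estimate}

\begin{prop}\label{prop:suff}
Let $k\ge3$, let $\nu=n+\epsilon$ be admissible, and assume $W(k-1,\nu,\gamma)$. Let
\[
s>\sigma:=\frac d2-\frac\gamma{k-1}.
\]
If $\nu+2s\le0$, assume also that
\begin{equation}\label{eq:Wp}
\iint|w_\lambda|^k|u_\mu|\lesssim(\mu/\lambda)^{-\nu-\sigma}\lambda^{(k-1)\sigma-\nu}\qquad(\mu\le\lambda).
\end{equation}
Then every nonlinearity of order $k$ with loss $n$ satisfies \eqref{eq:multi}.
\end{prop}

\begin{proof}
For dyadic $\lambda_0,\dots,\lambda_k$, put
\[
J=\lambda_0^{\nu+2s}\prod_{j=0}^k\lambda_j^{-s}\iint\prod_{j=0}^k|P_{\lambda_j}v_j|.
\]
Let $\mu_1\ge\dots\ge\mu_{k+1}$ be the $\lambda_j$ in decreasing order, and let $z_1,\dots,z_{k+1}$ be the corresponding factors $P_{\lambda_j}v_j$. Only tuples with $\mu_1\sim\mu_2$ contribute to \eqref{eq:multi}.

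We claim that there is $\beta\in(0,1/2)$ such that, for all $b>1/2$,
\begin{equation}\label{eq:sumJ}
\sum_{\mu_1\sim\mu_2}J\lesssim\|v_0\|_{X^{0,\beta}}\prod_{j=1}^k\|v_j\|_{X^{0,b}}.
\end{equation}
For $\chi\in C_c^\infty$ and $0\le b\le1$, one has $\sum_{i\in\Z}\|\chi(t-i)v\|_{X^{0,b}}^2\lesssim\|v\|_{X^{0,b}}^2$. Hence \eqref{eq:sumJ} can be summed over unit time intervals. By duality, it then gives \eqref{eq:multi} with $b'=-\beta$ and $1/2<b<1-\beta$.

To prove \eqref{eq:sumJ}, set $R=\mu_3$ if $\nu+2s>0$ and $\lambda_0>\mu_3$, and $R=\mu_1$ otherwise. Normalize $\|P_{\lambda_j}v_j\|_{X^{0,b}}=1$ for $j\ge1$. We show that, for some $\eta,C>0$ and every $b_0>1/2$,
\begin{equation}\label{eq:two}
J\lesssim R^{-\eta}\|v_0\|_{X^{0,b_0}},\qquad J\lesssim R^{C}\|v_0\|_{X^{0,\beta_0}}.
\end{equation}

\smallskip
\emph{Step 1. The first bound.} Suppose that $\nu+2s>0$. By H\"older's inequality and transference,
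\[
\iint\prod_j|z_j|\le\prod_{i=1}^2\prod_{j=3}^{k+1}\Big(\iint|z_i|^2|z_j|^{k-1}\Big)^{\frac1{2(k-1)}}\lesssim\mu_1^{-\nu}\prod_{j\ge3}\mu_j^\sigma\ \|v_0\|_{X^{0,b_0}}.
\]
Thus $J\lesssim(\lambda_0/\mu_1)^{\nu+2s}\mu_3^{\sigma-s}\|v_0\|_{X^{0,b_0}}$. For either value of $R$, this gives the bound with $\eta=\min\{\nu+2s,\,s-\sigma\}$.

If $\nu+2s\le0$, then $\lambda_0^{\nu+2s}\le\mu_{k+1}^{\nu+2s}$, and \eqref{eq:Wp} gives
\[
\iint\prod_j|z_j|\le\prod_{j\le k}\Big(\iint|z_j|^k|z_{k+1}|\Big)^{1/k}\lesssim\mu_{k+1}^{-\nu-\sigma}\prod_{j\le k}\mu_j^\sigma\ \|v_0\|_{X^{0,b_0}}.
\]
The resulting factor in $J$ is $\mu_{k+1}^{s-\sigma}\prod_{j\le k}\mu_j^{\sigma-s}\le\mu_1^{\sigma-s}$.

\smallskip
\emph{Step 2. The second bound.} If $R=\mu_1$, it follows from the Bernstein and Cauchy--Schwarz inequalities. In the other case, $P_{\lambda_0}v_0$ is $z_1$ or $z_2$, and the weight in $J$ is $\lesssim\mu_1^\nu\mu_3^C$. On each set $[0,1]\times B$, estimate $z_1$ and $z_2$ in $L^2$ by \eqref{eq:kato}, which gains $\mu_1^{-\nu}$, and the other factors in $L^\infty$. There are at least two of these, so \eqref{eq:max} bounds the sum over $B$ by a power of $\mu_3$.

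\smallskip
\emph{Step 3. Summation.} Interpolate in \eqref{eq:two}, giving a small weight $\theta$ to the second bound. Then choose $b_0$ so close to $1/2$ that $\beta=(1-\theta)b_0+\theta\beta_0<1/2$. We obtain
\[
J\lesssim R^{-\eta/2}\|P_{\lambda_0}v_0\|_{X^{0,\beta}}\prod_{j\ge1}\|P_{\lambda_j}v_j\|_{X^{0,b}}.
\]
Since $R\ge\mu_3$, the sum over $\mu_3,\dots,\mu_{k+1}$ converges. Cauchy--Schwarz in $\mu_1\sim\mu_2$ now gives \eqref{eq:sumJ}.
\end{proof}

The extra assumption \eqref{eq:Wp} is easy to obtain from a lower order. Suppose that \eqref{eq:stri} holds with $a=k-2$. Then Bernstein's inequality gives
\begin{equation}\label{eq:Wp2}
\iint|w_\lambda|^k|u_\mu|\lesssim(\mu/\lambda)^{d/2}\lambda^{(k-1)\sigma-\nu},
\end{equation}
which implies \eqref{eq:Wp} when $\sigma\ge-\nu-d/2$.

\begin{proof}[Proof of Theorem \ref{thm:k}\,\textup{(i), (ii)}]
If $L$ is odd, conjugation preserves $X^{s,b}$. So if $k_0$ is also odd, we may assume that $N_0$ is gauge invariant. Lemmas \ref{lem:kato}--\ref{lem:gauge} and Proposition \ref{prop:double} show that, under either form of the hypothesis,
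\begin{equation}\label{eq:H}
n\text{ is admissible},\qquad W^\sharp(k_1-1,n)\text{ holds},\qquad s_c(k_0,d)\ge-n-d/2.
\end{equation}
We use nothing else about $N_0$. Since $n<\ell$, the exponent $s_c(k,d)$ is strictly increasing in $k$.

Let $\nu=n+\epsilon$, with $\epsilon=0$ in (i). By \eqref{eq:mon} and Lemma \ref{lem:upgrade}, $W^\sharp(k-1,\nu)$ holds. Because
\[
\frac d2-\frac{\ell-\nu}{k-1}=s_c(k,d)+\frac{\epsilon}{k-1}<s,
\]
we can choose $\gamma<\ell-\nu$ such that $s_c(k,d)<\sigma<s$. If $\nu+2s>0$, Proposition \ref{prop:suff} applies. Otherwise,
\[
s_c(k,d)<-\frac n2\le\frac12\Big(s_c(k_0,d)+\frac d2\Big)=s_c(2k_0-1,d).
\]
Then $k<2k_0-1$, and so $k_1=k_0\le k-1$. Hence $W(k-2,n,\gamma+\epsilon)$ holds, and this gives \eqref{eq:Wp2}. As $\sigma>-n-d/2$, Proposition \ref{prop:suff} applies again.
\end{proof}

In Section \ref{sec:crit} we derive part (iii) from \eqref{eq:H} as well.

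\begin{proof}[Proof of Theorem \ref{thm:d}]
We have \eqref{eq:H} in dimension $d_0$. Its first and third assertions pass to dimension $d$, by Lemma \ref{lem:lift} and the formula for $s_c$.

If $s_c(k,d_0)\ge0$, then $\ell-n\le(k-1)d_0/2$. In that case Lemma \ref{lem:lift} gives $W^\sharp(k-1,n)$ in dimension $d$, and (i) follows from Proposition \ref{prop:suff}, since $s>0$.

Now let $L_0$ be homogeneous and put $a=k_1-1$, so that $ad_0/2\ge1$. If $\ell\le1$, Lemma \ref{lem:lift} lifts $W^\sharp(a,n)$ directly. Suppose that $\ell>1$. Then $L_0(\pm1)\neq0$: otherwise $L$ would vanish on an orthant, and stationary waves would violate \eqref{eq:stri}. Hence $L$ is of principal type in every dimension. By Lemma \ref{lem:upgrade}, $n<\ell-1$ and $W^\sharp(a,\ell-1)$ holds in dimension $d_0$. This involves only $\gamma<1$, so it lifts to dimension $d$, where it implies $W^\sharp(a,n)$. Thus \eqref{eq:H} holds in dimension $d$, and (i)--(iii) follow for $k>k_0$.

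It remains to treat $k=k_0=k_1$. In the previous proof, the assumption $k>k_0$ served only to obtain \eqref{eq:Wp} when $\nu+2s\le0$. In that case $s_c(k,d)<0$, so $\ell>1$ and $L$ is of principal type. For $\mu\sim\lambda$, \eqref{eq:Wp} follows from \eqref{eq:stri}. For $\mu\ll\lambda$, we use \eqref{eq:bil}, and \eqref{eq:stri} with $a=2k-4\ge k-1$. Since $\nu+\gamma<\ell$, they give
\[
\iint|w_\lambda|^k|u_\mu|\le\|w_\lambda u_\mu\|_{L^2}\Big(\iint|w_\lambda|^{2k-2}\Big)^{1/2}\lesssim(\mu/\lambda)^{(d-1)/2}\lambda^{(k-1)\sigma-\nu}.
\]
This suffices, because $-\nu-\sigma\le-n-s_c(k_0,d_0)\le d_0/2\le(d-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By Lemma \ref{lem:gauge} and \eqref{eq:mon}, $W(a,\nu,\gamma)$ holds for all $a\ge k_0-1$ and all $\gamma\le(k_0-1)(d/2-s_0)$. Choose $\gamma$ so that $\sigma$ is slightly smaller than $s$, and apply Proposition \ref{prop:suff}. If $k>k_0$ and $s>-\nu-d/2$, then \eqref{eq:Wp} follows from \eqref{eq:Wp2}.
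\end{proof}

\section{The critical regularity}\label{sec:crit}

In this section $L$ is homogeneous, $\lambda,\mu\in2^\Z$, and $\dot P_\lambda$ restricts frequencies to $\lambda\le|\xi|<2\lambda$. Let $V^2$ be the space of right-continuous $v:\R\to L^2$ for which
\[
\|v\|_{V^2}=\sup_t\|v(t)\|_{L^2}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|S(-t_j)v(t_j)-S(-t_{j-1})v(t_{j-1})\|_{L^2}^2\Big)^{1/2}
\]
is finite. An \emph{$r$-atom} is a finite sum $\sum_i\one_{I_i}(t)S(t)f_i$ over disjoint intervals, with $\sum_i\|f_i\|_{L^2}^r\le1$. We use two facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item For $r>2$, every $v\in V^2$ is a series $\sum_jc_ja_j$ of $r$-atoms with $\sum_j|c_j|\lesssim_r\|v\|_{V^2}$.
\item For $F\in L^1_{\rm loc}(\R;L^2)$, the $V^2$ norm of $\int_0^tS(t-t')F(t')\,dt'$ is $\lesssim\sup|\int F\bar v|$. The supremum is over $v$ compactly supported in time with $\|v\|_{V^2}\le1$.
\end{itemize}

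The next proposition removes the loss in $W^\sharp$, at the price of any increase of the exponent.

\begin{prop}\label{prop:removal}
Suppose that $n$ is admissible and that $W^\sharp(a_0,n)$ holds, where $a_0\ge2$. Then, for $a>a_0$ and $\mu\le\lambda$,
\begin{equation}\label{eq:crit}
\int_{\R^{1+d}}|\dot P_\lambda w|^2|\dot P_\mu u|^a\lesssim(\mu/\lambda)^n\mu^{ad/2-\ell}\|w\|_{V^2}^2\|u\|_{V^2}^a.
\end{equation}
If $\mu$ and a free wave $u$ are fixed, and the integral is restricted to $|t|\le T$, then the constant tends to $0$ with $T$, uniformly in $\lambda$ and $w$.
\end{prop}

\begin{proof}
By scaling, we take $\mu=1$. We begin with $w=S(t)\dot P_\lambda f$ and $u=S(t)\dot P_1g$, where $\|f\|_{L^2}=\|g\|_{L^2}=1$. After rescaling, the hypothesis says that
\begin{equation}\label{eq:R}
\lambda^n\int_I\int_{\R^d}|w|^2|u|^{a_0}\lesssim_\eta R^\eta
\end{equation}
for all intervals $I$ of length $R\ge1$ and all $\eta>0$.

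\smallskip
\emph{Step 1. Decay of the kernel.} Put $q_0=a_0+2$. Given $z\in\R^d$, consider
\[
E=\{1\le|\xi|<2:\ |L(\xi)-z\cdot\xi|\le R^{-1}\}.
\]
The free wave whose datum has Fourier transform $\one_E$ has modulus $\gtrsim|E|$ for $|t|\le cR$ and $|x-tz|\le c$. The diagonal case of \eqref{eq:R} gives $R|E|^{q_0}\lesssim R^{1/2}|E|^{q_0/2}$. Hence $|E|\lesssim R^{-1/q_0}$, uniformly in $z$.

Let $K(t,x)$ be the kernel of $S(t)\dot P_1$, and use polar coordinates $\xi=\rho e$. The radial phase is $\rho\,x\cdot e-t\rho^\ell L(e)$. If $\ell\ne1$, its second derivative has size $|tL(e)|$, and van der Corput's lemma applies. If $\ell=1$, the phase is linear and we integrate by parts. In both cases
\[
|K(t,x)|\lesssim\int_{\mathbb S^{d-1}}\jap{t(L(e)-z\cdot e)}^{-1/2}\,de,
\]
with $z=0$ if $\ell\neq1$ and $z=x/t$ if $\ell=1$. For these $z$, the function $L(\xi)-z\cdot\xi$ is homogeneous. The bound on $|E|$ therefore shows that $|L(e)-z\cdot e|\le|t|^{-1/2}$ only on a set of measure $\lesssim|t|^{-1/(2q_0)}$. It follows that
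\begin{equation}\label{eq:decay}
|K(t,x)|\lesssim|t|^{-1/(2q_0)},\qquad|t|\ge1.
\end{equation}

\smallskip
\emph{Step 2. Free waves.} Let $d\omega=\lambda^n|w|^2dx\,dt$, and let $\mathcal T^*$ be the adjoint of $g\mapsto S(t)\dot P_1g$ with respect to $\omega$. For $0<h\le1$, let $F$ be a bounded subset of $\{|u|>h\}$ and set $\varphi=\one_Fu/|u|$. Then $h\,\omega(F)\le\|\mathcal T^*\varphi\|_{L^2}$.

Divide $\R$ into intervals of length $R$, and let $F_i$ and $\varphi_i$ be the corresponding pieces of $F$ and $\varphi$. The dual form of \eqref{eq:R} is $\|\mathcal T^*\varphi_i\|_{L^2}\lesssim R^\eta\omega(F_i)^{1-1/a_0}$. For $|i-j|\ge2$, \eqref{eq:decay} gives
\[
|\langle\mathcal T^*\varphi_i,\mathcal T^*\varphi_j\rangle|\lesssim R^{-1/(2q_0)}\omega(F_i)\omega(F_j).
\]
Since $2-2/a_0\ge1$, summation yields
\[
h^2\omega(F)^2\le C_\eta R^{2\eta}\omega(F)^{2-2/a_0}+CR^{-1/(2q_0)}\omega(F)^2.
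\]
Taking $R$ to be a large multiple of $h^{-4q_0}$ absorbs the last term. We get $\omega(\{|u|>h\})\lesssim_\eta h^{-a_0-4a_0q_0\eta}$. As $|u|\lesssim1$, this proves \eqref{eq:crit} for free waves and every $a>a_0$. In particular, $\|u\|_{L^q(\R^{1+d})}\lesssim1$ for $q=a+2$.

\smallskip
\emph{Step 3. Passage to $V^2$.} The high frequency enters \eqref{eq:crit} with exponent $2$, so the atomic decomposition cannot be used directly. Keep $u$ fixed and, for an interval $I$, define
\[
\kappa(I)=\sup_{\|f\|_{L^2}=1}\lambda^n\int_I\int_{\R^d}|S(t)\dot P_\lambda f|^2|u|^a\lesssim1.
\]
By \eqref{eq:PP}, the set $\{|u|>h\}$ is covered by $O(h^{-q})$ unit cubes of $\R^{1+d}$. Let $Z_h$ be the union of their time projections, so that $|Z_h|\lesssim h^{-q}$. Fix $a_1\in(a_0,a)$. Using Step 2 with exponent $a_1$ where $|u|\le h$, and \eqref{eq:kato} on each cube, we find
\begin{equation}\label{eq:kappa}
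\kappa(I)\le Ch^{a-a_1}+Ch^{-q}|I\cap Z_h|^{1-2\beta_0}.
\end{equation}

If $\kappa(I)>2Ch^{a-a_1}$, then $|I\cap Z_h|$ is at least a fixed power of $h$. In any family of disjoint intervals $I_i$, this can happen for at most $O(h^{-C'})$ members. Hence $\sum_i\kappa(I_i)^{r/(r-2)}\lesssim1$ for all $r>2$ close enough to $2$, uniformly in the family, in $\lambda$ and in $g$. For an $r$-atom $w$, H\"older's inequality now gives
\[
\lambda^n\int|\dot P_\lambda w|^2|u|^a\le\sum_i\kappa(I_i)\|f_i\|_{L^2}^2\lesssim1.
\]
This proves \eqref{eq:crit} for $w\in V^2$ and free $u$.

By \eqref{eq:kappa}, $\kappa([-T,T])\to0$ as $T\to0$, uniformly in $\lambda$. After moving $r$ closer to $2$, the sum $\sum_i\kappa(I_i\cap[-T,T])^{r/(r-2)}$ therefore tends to $0$ uniformly. This is the last assertion of the proposition.

Finally, fix $w\in V^2$. The estimate extends from free waves $u$ to $a$-atoms by adding $a$-th powers. Since $a>2$, it extends to all $u\in V^2$.
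\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}\,\textup{(iii)}]
By \eqref{eq:H}, Proposition \ref{prop:removal} applies with $a_0=k_1-1\le k-2$. Write $s_c=s_c(k,d)$, so that $-n-d/2<s_c<d/2$. Let $Y$ be the Banach space of $v\in C(\R;\dot H^{s_c})$ with
\[
\|v\|_Y^2=\sum_\lambda\lambda^{2s_c}\|\dot P_\lambda v\|_{V^2}^2<\infty.
\]
For $v\in Y$, the function $S(-t)v(t)$ has limits in $\dot H^{s_c}$ as $t\to\pm\infty$. We claim that
\begin{equation}\label{eq:Y}
\Big\|\int_0^tS(t-t')N[v_1,\dots,v_k]\,dt'\Big\|_Y\lesssim\prod_{j=1}^k\|v_j\|_Y.
\end{equation}
It suffices to consider inputs with finitely many dyadic pieces; the operator then extends by continuity. We argue by duality, with the notation $\lambda_j,\mu_j,z_j$ from the proof of Proposition \ref{prop:suff}. We normalize $\|z_j\|_{V^2}=1$ and estimate
\[
J=\lambda_0^{n+2s_c}\prod_{j=1}^{k+1}\mu_j^{-s_c}\int_{\R^{1+d}}\prod_{j=1}^{k+1}|z_j|,\qquad\mu_1\sim\mu_2.
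\]

\smallskip\noindent\textbf{Case 1.} $n+2s_c\ge0$. For small $\theta>0$, put
\[
\frac1{a_3}=\frac1{k-1}+\theta,\qquad\frac1{a_{k+1}}=\frac1{k-1}-\theta,\qquad a_j=k-1\quad(3<j\le k).
\]
All these exponents exceed $a_0$. H\"older's inequality for the measure $|z_1z_2|\,dx\,dt$ and \eqref{eq:crit} bound the integral by $\mu_1^{-n}\prod_{j\ge3}\mu_j^{d/2-(\ell-n)/a_j}$. Hence $J\lesssim(\mu_{k+1}/\mu_3)^{\theta(\ell-n)}$.

\smallskip\noindent\textbf{Case 2.} $n+2s_c<0$. The diagonal case of \eqref{eq:crit} gives $\|z_j\|_{L^q}\lesssim\mu_j^{d/2-(d+\ell)/q}$ for $q>k$. Define $\theta$ by $d/2-(d+\ell)/q=s_c-\theta$. At $q=k$ one has $k\theta=s_c+n+d/2>0$, so $\theta>0$ for $q$ slightly larger than $k$. Put $z_1,\dots,z_k$ in $L^q$, and $z_{k+1}$ in $L^{q_*}$ with $1/q_*=1-k/q$. The last norm is $\lesssim\mu_{k+1}^{k\theta-n-s_c}$. Since $\lambda_0\ge\mu_{k+1}$, we get $J\lesssim\prod_{j\le k}(\mu_{k+1}/\mu_j)^\theta$.

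\smallskip
In both cases $J$ is bounded by a positive power of $\mu_{k+1}/\mu_3$. We sum over $\mu_1\sim\mu_2$ by Cauchy--Schwarz, and over $\mu_3\ge\mu_{k+1}$ by Schur's test. The intermediate frequencies cost only a power of $\log(2\mu_3/\mu_{k+1})$. This proves \eqref{eq:Y}. A contraction in $Y$ now gives global existence and scattering for small data.

For large data, choose $\phi$ with finitely many dyadic pieces and $\|v_0-\phi\|_{\dot H^{s_c}}\le\delta$. We look for $v=S(t)\phi+z$ with $\|z\|_Y\le C\delta$, with the nonlinearity restricted to $|t|\le T$. The terms of $N[v]$ containing at least two factors $z$ contribute $O(\delta^2)$, with Lipschitz constant $O(\delta)$. These constants depend only on $\|v_0\|_{\dot H^{s_c}}$.

Every other term contains at least $k-1\ge3$ factors $S(t)\phi$, so one of them is some $z_j$ with $j\ge3$. For such terms the constant in \eqref{eq:Y} tends to $0$ with $T$. In Case 1 this is the last assertion of Proposition \ref{prop:removal}, and in Case 2 it follows by dominated convergence. Choosing first $\delta$ and then $T$ small gives a contraction, uniformly for data near $v_0$.
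\end{proof}

\section{Counterexample I: the order of the nonlinearity}\label{sec:cexk}

Let $k_0,k,n,\ell$ be as in Theorem \ref{thm:cexk}, and put $A=k-2\ge2$. Define $\phi$ on $[0,\infty)$ by
\[
\phi(0)=\phi'(0)=0,\qquad\phi''(x)=\ell(\ell-1)\,x^{\ell-2}\,|\sin(\pi\log_2x)|^{k_0-3},
\]
so that $\phi(x)=x^\ell$ when $k_0=3$. Then $\phi(2x)=2^\ell\phi(x)$. The functions $\phi'$ and $H(x)=\phi(x)/x$ are continuous, strictly increasing and $\sim x^{\ell-1}$. Set
\[
L(\xi)=\phi(\xi)\quad(\xi\ge0),\qquad L(\xi)=-\phi(-A\xi)/A\quad(\xi<0).
\]
With $y(\xi)=\max\{\xi,-A\xi\}$, we have
\begin{equation}\label{eq:vel}
L(\xi)=\xi\,H(y(\xi)),\qquad L'(\xi)=\phi'(y(\xi)).
\end{equation}
Thus the frequencies $A\rho$ and $-\rho$ have the same phase velocity and the same group velocity. Both $A$ and $-1$ are congruent to $-1$ modulo $k-1$. For this reason such frequencies can resonate with each other at order $k$, but not at order $k_0$.

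We need two linear estimates, valid for $b>1/2$. The first is the Strichartz estimate
\begin{equation}\label{eq:S}
\|v\|_{L^{2k_0}}^{k_0}\lesssim\lambda^{(k_0-1-\ell)/2}\|v\|_{X^{0,b}}^{k_0}\qquad\text{for $v$ with frequencies }|\xi|\sim\lambda.
\end{equation}
Indeed, for $|\xi|\sim1$ we have $|L''|\gtrsim h^{k_0-3}$ outside finitely many intervals of length $h$. Van der Corput's lemma, with $h=|t|^{-1/(k_0-1)}$, gives the decay rate $|t|^{-1/(k_0-1)}$. The $TT^*$ argument, dyadic scaling and transference then give \eqref{eq:S}.

The second is bilinear. Let $\mathcal B_V(v,v')$ be the part of $vv'$, or of $v\bar v'$, in which the frequencies $\xi$ of $v$ and $\xi'$ of $v'$ satisfy $|L'(\xi)-L'(\xi')|\ge V$. Then
\begin{equation}\label{eq:B}
\|\mathcal B_V(v,v')\|_{L^2}\lesssim V^{-1/2}\|v\|_{X^{0,b}}\|v'\|_{X^{0,b}}.
\end{equation}
For free waves, this follows from Plancherel and the change of variables $(\xi,\xi')\mapsto(\xi\pm\xi',L(\xi)\pm L(\xi'))$, whose Jacobian is $|L'(\xi)-L'(\xi')|$. The multiplicity of this map is bounded where the Jacobian does not vanish. Indeed, along a line $\xi\pm\xi'=\text{const}$, the difference $L'(\xi)-L'(\xi')$ has the sign of $y(\xi)-y(\xi')$, which is piecewise linear with at most three pieces.

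\begin{prop}\label{prop:cex}
For this symbol, the nonlinearity $m(D)(v^{k_0})$ is sharp whenever $|m(\xi)|\lesssim|\xi|^n$.
\end{prop}

\begin{proof}
Here $\frac12-n\le s_c=s_c(k_0,1)<0$. Since $\jap{\xi_1+\dots+\xi_{k_0}}\lesssim\prod_j\jap{\xi_j}$, it is enough to treat $s_c<s<0$. By duality, we must bound the integral of $\mathcal M\,\tilde v_0\tilde v_1\cdots\tilde v_{k_0}$ over $(\tau_0,\xi_0)=\sum_{j\ge1}(\tau_j,\xi_j)$, where $\tilde v_j\ge0$ and
\[
\mathcal M=|\xi_0|^n\jap{\xi_0}^s\prod_{j\ge1}\jap{\xi_j}^{-s}.
\]

Restrict to $\max_j\jap{\xi_j}\sim\lambda$. With $v_0\in L^2$ and the other factors in $X^{0,b}$, Bernstein's inequality gives the bound $\lambda^C$. We shall prove the bound $\lambda^{-(k_0-1)(s-s_c)}$ for large $\lambda$, with all factors normalized in $X^{0,b}$ for an arbitrary $b>1/2$. Interpolation in $v_0$, as in Proposition \ref{prop:suff}, then finishes the proof. As $\mathcal M\lesssim\lambda^{n-(k_0-1)s}$, it suffices in any given region to bound the integral without $\mathcal M$ by
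\[
\Lambda=\lambda^{(k_0-1)/2-\ell}.
\]
Put $c_j=L'(\xi_j)$ and $\Phi=L(\xi_0)-\sum_{j\ge1}L(\xi_j)$. One of the modulations $|\tau_j+L(\xi_j)|$ is $\gtrsim|\Phi|$. Fix a small $\delta>0$.

\smallskip\noindent\textbf{Case 1.} No interval of length $\delta\lambda^{\ell-1}$ contains $k_0$ of the $k_0+1$ velocities $c_j$. Pair the smallest velocity with the second largest, and the second smallest with the largest. These pairs are disjoint, and each is separated by at least $\delta\lambda^{\ell-1}$. Apply \eqref{eq:B} to both pairs and Bernstein's inequality to the other factors. This gives $\lambda^{1-\ell}\lambda^{(k_0-3)/2}=\Lambda$.

\smallskip\noindent\textbf{Case 2.} Such an interval exists. At least one of the $k_0$ corresponding frequencies has size $\sim\lambda$. By \eqref{eq:vel} and dyadic scaling, there is $\rho\sim\lambda$ such that each of them lies within $\delta'\lambda$ of $A\rho$ or of $-\rho$, where $\delta'\to0$ as $\delta\to0$. The remaining frequency is then $J\rho+O(\delta'\lambda)$ for a bounded integer $J$. Modulo $k-1$,
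\[
J\equiv-k_0\quad\text{if it is }\xi_0,\qquad J\equiv k_0-2\quad\text{if it is an input}.
\]
Since $3\le k_0<k$, we have $J\not\equiv-1$, and so $y(J)\ne A$. Moreover, $J=0$ is possible only if the remaining frequency is $\xi_0$.

\smallskip\noindent\textbf{Subcase 2.1.} $J\ne0$. By \eqref{eq:vel}, the strict monotonicity of $H$ and dyadic scaling,
\[
|\Phi|=|J|\rho\,\big|H(y(J)\rho)-H(A\rho)\big|+O(\delta'\lambda^\ell)\gtrsim\lambda^\ell
\]
if $\delta$ is small. All the frequencies have size $\sim\lambda$. Put the factor of largest modulation in $L^2$, which gains $\lambda^{-\ell/2}$, and use \eqref{eq:S} for the others. The result is $\Lambda$.

\smallskip\noindent\textbf{Subcase 2.2.} $J=0$. Let $|\xi_0|\sim\mu$, where $\mu\in2^\Z$ and $\mu\ll\lambda$. Then $|c_0-c_j|\sim\lambda^{\ell-1}$ for $j\ge1$. Take $\rho=y(\xi_1)/A$, and let $\xi_j^*\in\{A\rho,-\rho\}$ have the sign of $\xi_j$. We have $\sum_{j\ge1}\xi_j^*=0$, $\sum_{j\ge1}L(\xi_j^*)=0$ and $L'(\xi_j^*)=c_1$. Since $L'$ is monotone on each half-line, the mean value theorem gives
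\[
\Phi=L(\xi_0)-c_1\xi_0+O\big(\lambda\max_{j\ge1}|c_j-c_1|\big).
\]
Hence either $|c_j-c_1|\gtrsim\mu\lambda^{\ell-2}$ for some $j\ge2$, or $|\Phi|\gtrsim\mu\lambda^{\ell-1}$.

In the first alternative, apply \eqref{eq:B} to the pair $(1,j)$ and to a pair $(0,i)$ with $i\notin\{0,1,j\}$, and use Bernstein's inequality for the other factors.

In the second, put the factor of largest modulation in $L^2$, which gains $(\mu\lambda^{\ell-1})^{-1/2}$. The product of the others has $L^2$ norm $\lesssim\lambda^{(k_0-1-\ell)/2}$. This follows from \eqref{eq:S} if $v_0$ is not among them, and from \eqref{eq:B} and Bernstein's inequality if it is.

Both alternatives give the bound $(\lambda/\mu)^{1/2}\Lambda$. The multiplier absorbs the loss: since $n>1/2$ and $n+s>1/2$,
\[
\sum_{\mu\lesssim\lambda}\mu^n\jap{\mu}^s\lambda^{-k_0s}(\lambda/\mu)^{1/2}\Lambda\lesssim\lambda^{n-(k_0-1)s}\Lambda=\lambda^{-(k_0-1)(s-s_c)}.\qedhere
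\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cexk}]
Part (i) follows from Proposition \ref{prop:cex}. For (ii), let $\lambda=A\rho$ be a large power of $2$, put $h=\lambda^{1-\ell/(k_0-1)}$, and take
\[
\hat f=\one_{|\xi-A\rho|\le h}+\one_{|\xi+\rho|\le h}.
\]
On the support of $\hat f$ we have $|L''|\lesssim\lambda^{\ell-2}(h/\lambda)^{k_0-3}=h^{-2}$.

Consider output frequencies with $|\xi_0-A\rho|\le h$. They arise exactly when two inputs are near $A\rho$ and the other $k-2=A$ inputs are near $-\rho$. For each such $\xi_0$, these interactions fill a set of measure $\sim h^{k-1}$. Expand $\Phi=L(\xi_0)-\sum_{j=1}^kL(\xi_j)$ about the centres of the intervals. The constant and linear terms vanish by \eqref{eq:vel}, so $\Phi=O(1)$.

For a small fixed $t>0$, it follows that $|\widehat{\Pi[f]}(t,\xi_0)|\gtrsim\lambda^nh^{k-1}$. Thus \eqref{eq:picard}, with $\epsilon=0$, requires
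\[
\lambda^{n+s}h^{k-1/2}\lesssim\lambda^{ks}h^{k/2}.
\]
Letting $\lambda\to\infty$, we find
\[
s\ge\frac12+\frac n{k-1}-\frac\ell{2k_0-2}=s_c(k,1)+\ell\Big(\frac1{k-1}-\frac1{2k_0-2}\Big).\qedhere
\]
\end{proof}

\section{Counterexample II: the dimension}\label{sec:cexd}

In Subcase 2.2 above, the loss at very small output frequencies was absorbed by the vanishing of the multiplier. A transverse frequency of unit size removes this effect.

\begin{proof}[Proof of Theorem \ref{thm:cexd}]
The symbol $L_0$ is the one from Section \ref{sec:cexk} with $k_0=3$, $k=4$, $n=3$ and $\ell=9$. The statement for $d=1$ therefore follows from Proposition \ref{prop:cex}.

For $d=2$, write the frequency as $(\xi,\zeta)$, put $h=\lambda^{1-\ell/2}$, and take
\[
\hat f(\xi,\zeta)=\big(\one_{|\xi-2\lambda|\le h}+\one_{|\xi+\lambda|\le h}\big)\one_{[1,2]}(\zeta).
\]
Consider outputs with $|\xi_0|\le\lambda^{1-\ell}$ and $4\le\zeta_0\le5$, where the multiplier is $\sim1$. They come from one input with $\xi$ near $2\lambda$ and two with $\xi$ near $-\lambda$. For each output, these interactions fill a set of measure $\sim h^2$. By \eqref{eq:vel} and Taylor's formula,
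\[
\sum_{j=1}^3L_0(\xi_j)=L_0'(2\lambda)\,\xi_0+O(\lambda^{\ell-2}h^2)=O(1).
\]
The other terms of the resonance function are bounded as well. For a small fixed $t>0$, estimate \eqref{eq:picard} with $\epsilon=0$ therefore requires
\[
h^2\lambda^{(1-\ell)/2}\lesssim\lambda^{3s}h^{3/2}.
\]
Letting $\lambda\to\infty$ gives $s\ge\frac13-\frac\ell4=-\frac{23}{12}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, II}, Geom. Funct. Anal. 3 (1993), 107--156, 209--262.

\bibitem{B97} J. Bourgain, \emph{Periodic Korteweg de Vries equation with measures as initial data}, Selecta Math. (N.S.) 3 (1997), 115--159.

\bibitem{B98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

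\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Bilinear eigenfunction estimates and the nonlinear Schr\"odinger equation on surfaces}, Invent. Math. 159 (2005), 187--223.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem{CL} S. Correia and P. Leite, \emph{Sharp local existence and nonlinear smoothing for dispersive equations with higher-order nonlinearities}, arXiv:2412.11808.

\bibitem{COS} S. Correia, F. Oliveira and J. Drumond Silva, \emph{Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{Gr} A. Gr\"unrock, \emph{On the generalized Zakharov--Kuznetsov equation at critical regularity}, arXiv:1509.09146.

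\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. 23 (2016), 445--472.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{Tao99} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999), 363--375.

\bibitem{TaoBook} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

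\end{thebibliography}

\end{document}
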